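\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\eps{\varepsilon}
\def\kdv{\partial_{\rm KdV}}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}
\begin{center}
{\Large\bf Sharp well-posedness and ill-posedness results for the KdV-Burgers equation with arbitrarily weak dissipation: the periodic case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.4cm
\noindent{\bf Abstract.} We prove that $u_t+u_{xxx}+\nu|D_x|^\gamma u+uu_x=0$ is globally well-posed in $H^{-1}(\T)$ for every $0<\gamma\le2$. The solution depends continuously on the datum and on $\nu\ge0$, so that the inviscid limit holds in $C([0,T];H^{-1}(\T))$. For mean-zero data the solution-map is analytic in $H^s$ precisely down to $s=\max(-1,-\frac{1+\gamma}2)$. Below $H^{-1}$, norm inflation occurs at every datum. For the KdV-Burgers equation ($\gamma=2$) uniqueness itself fails there: every datum, zero included, gives rise to infinitely many solutions that are smooth for $t>0$.

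\section{Introduction and main results}
This paper determines the optimal range of Sobolev spaces for the Cauchy problem associated with
\begin{equation}\label{eq}
u_t+u_{xxx}+\nu\Lambda u+uu_x=0,\qquad \Lambda=|D_x|^\gamma,\quad 0<\gamma\le 2,
\end{equation}
where $u$ is real valued, $x\in\T=\R/2\pi\Z$ and $\nu\ge0$. The case $\nu=0$ is the KdV equation and the case $\gamma=2$ is the KdV-Burgers equation. Dampings of this type go back to Ott and Sudan \cite{OS}.

We first fix the terminology. For $\nu>0$, an \emph{$H^s$-solution} is a function
$$u\in C([0,\infty);H^s(\T))\cap C^\infty((0,\infty)\times\T)$$
that satisfies \eqref{eq} for $t>0$. No auxiliary space enters this definition. The problem is $C^0$-well-posed in $H^s$ if each datum has exactly one $H^s$-solution and the solution-map is continuous into $C([0,T];H^s)$ for all $T$. It is analytically well-posed if this map is real analytic.

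For $\gamma=2$ and $\nu=1$, Molinet and Ribaud \cite{MR} obtained well-posedness for $s>-1$. Molinet and Vento reached $s=-1$, with an analytic solution-map, on the line \cite{MV1} and on the torus \cite{MV2}, and showed that the flow-map is discontinuous at the origin for $s<-1$. Their estimates use the full strength of the dissipation. For $\gamma<2$, the best result that we know on the torus is local well-posedness for $s\ge-1/2$ \cite{CP}; on the line, Vento \cite{Ve} reached $s>-3/(5-\max(\gamma,1))$. The inviscid limit was proved by Guo and Wang \cite{GW} on the line for $s>-3/4$, and by Li and Li \cite{LL} on the torus for $\gamma=2$ and $s\ge0$.

On the other hand, Kappeler and Topalov \cite{KT2} extended the KdV flow to a continuous flow $S_0(t)$ on $H^{-1}(\T)$; see also Killip and Vi\c san \cite{KV}. This index is optimal \cite{Mo}, and Carles \cite{Ca} proved norm inflation below it. KdV with forcing and a damping of order zero, which is not of the form \eqref{eq}, is studied in $H^{-1}(\T)$ in a recent preprint of Shan \cite{Sh}.

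We write \eqref{eq} in the Birkhoff coordinates of KdV, as Kuksin and Piatnitski \cite{KuP} did for smooth solutions, and we add two ingredients. First, the Birkhoff map commutes with translations and $\Lambda$ is a superposition of translations. Hence the commutator of the two is a second order Taylor remainder, which the dissipation controls. This settles the case $\gamma\ge1$ without Bourgain spaces. For $\gamma<1$ the nonlinear corrections to the KdV frequencies are stronger than the dissipation, and the actions of two solutions have to be compared in a better norm than the solutions themselves. The second ingredient makes this possible: to leading order, the effect of $\Lambda$ on an action is a linear damping plus an exact derivative along the KdV flow.

Here are the results.

\begin{theorem}\label{wp}
Let $0<\gamma\le2$ and $-1\le s\le0$. For all $\nu>0$ and $u_0\in H^s(\T)$, equation \eqref{eq} has exactly one $H^s$-solution $S_\nu(t)u_0$ with datum $u_0$. For every $T>0$, the map
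$$[0,\infty)\times H^s(\T)\to C([0,T];H^s(\T)),\qquad(\nu,u_0)\mapsto S_\nu(\cdot)u_0,$$
is continuous. In particular $S_\nu(\cdot)u_0\to S_0(\cdot)u_0$ in $C([0,T];H^s(\T))$ as $\nu\to0$.
\end{theorem}

\begin{theorem}\label{an}
Let $\nu,T>0$ and $s_\gamma=\max(-1,-\frac{1+\gamma}2)$. If $s_\gamma\le s\le0$, the map $u_0\mapsto S_\nu(\cdot)u_0\in C([0,T];H^s)$ is real analytic on $H^s(\T)$ when $\gamma\ge1$, and on each hyperplane of prescribed mean when $\gamma<1$. If $-1\le s<s_\gamma$, it is not uniformly continuous on any neighbourhood of the origin in the mean-zero subspace of $H^s(\T)$.
\end{theorem}

The well-posedness theorem of \cite{MV2} is the case $\gamma=2$, $\nu=1$, $s=-1$. Thus half of the dissipation suffices for its conclusion, and no smaller order does. The next theorem shows that $-1$ is the $C^0$ critical index for every $\gamma$.

\begin{theorem}\label{ip}
Let $s<-1$, $\nu>0$ and $u_0\in H^s(\T)$.
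\begin{enumerate}
\item For $0<\gamma\le2$ there are smooth data $u_0^j\to u_0$ in $H^s$ and times $t_j\to0$ such that $|\int_\T e^{-ix}S_\nu(t_j)u_0^j\,dx|\to\infty$.
\item For $\gamma=2$ there are infinitely many $H^s$-solutions with datum $u_0$. More precisely, for every $0<\eps<1$ and every smooth $y$ with the same mean as $u_0$, one of them satisfies $\|u(t)-S_\nu(t)y\|_{H^{-1}}\le\eps$ for $\eps\le t\le1/\eps$.
\end{enumerate}
\end{theorem}

Both parts rest on the high to low frequency cascade of \cite{BT,MV1}, which we follow at large amplitude with a WKB ansatz close to that of \cite{Ca}. The idea of iterating such a cascade from infinite frequency comes from the work of Coiculescu and Palasek \cite{CoP} and of Cheskidov, Dai and Palasek \cite{CDP} on the Navier-Stokes equations. Other non-uniqueness results are known for the Burgers equation \cite{Di} and for singular weak solutions of generalized KdV equations \cite{GMPR}. We do not know whether the second part extends to $\gamma<2$.

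\section{Resolution space}
We denote by $f_n$ the Fourier coefficients of $f$ and by $[f]=f_0$ its mean. We use the norm $\|f\|_s^2=|f_0|^2+\sum_{n\ne0}|n|^{2s}|f_n|^2$, and $H^s_0$ is the space of real mean-zero elements of $H^s(\T)$. We set $\tau_hf=f(\cdot+h)$ and $f^h=\tau_hf-f$. The space $\ell^{\sigma,r}$ of sequences $(x_n)_{n\ge1}$ has norm $\|(n^\sigma x_n)\|_{\ell^r}$, and $\ell^{\sigma,r}_+$ is its nonnegative cone. A map on this cone is called real analytic if it extends holomorphically near each point.

We multiply the $n$th complex Birkhoff coordinate of KdV by a suitable constant times $|n|^{1/2}$, and we regard the result as the $n$th Fourier coefficient of a function $w=\Phi(u)$. With this normalization, the results that we need read as follows. Items 1 and 2 are in \cite{KP,KMT}, and item 3 is due to Kappeler and Molnar \cite{KM}.

\begin{proposition}\label{birk}
\begin{enumerate}
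\item For $s\in[-1,0]\cup\N$, $\Phi$ is a real analytic diffeomorphism of $H^s_0$, with $\Phi(0)=0$ and $d\Phi(0)={\rm Id}$. On $H^0_0$ it preserves the symplectic form $\varpi(f,g)=\int g\,\partial_x^{-1}f$ and the $L^2$ norm.
\item For smooth mean-zero solutions, KdV becomes $\dot w_n=i(n^3+\omega_n)w_n$. Here $\omega_n=-\omega_{-n}$ is a real function of the actions $I_k=w_kw_{-k}/k$, $k\ge1$. The matrix $\partial\omega_n/\partial I_k$ is symmetric, and at $I=0$ it is a nonzero multiple of the identity.
\item The map $I\mapsto(\omega_n)_{n\ge1}$ is real analytic from $\ell_+^{-1,1}$ to $\ell^{-1,r}$ for every $r>1$, and from $\ell_+^{2s+1,1}$ to $\ell^{2s+1,1}$ for $-1<s<-1/2$.
\end{enumerate}
\end{proposition}

Translations form the Hamiltonian flow of a multiple of $\int u^2$, so item 1 gives $\Phi\tau_h=\tau_h\Phi$. Let $\Psi=\Phi^{-1}$. The mean $m$ of a solution is conserved, and we always write $u=m+\Psi(w)$. The flow $S_0$ is given by $w_n(t)=e^{it(n^3-mn+\omega_n)}w_n(0)$.

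Fix $s\in[-1,0]$ and $w^0\in H^s_0$, and set
$$\K=\{w\in H^s_0:\ |w_n|\le|w^0_n|\text{ for all }n\},\qquad U_r=\K+B_r,$$
where $B_r$ is the open ball of radius $r$ in the complexification of $H^s_0$. The set $\K$ is compact. The set $U_r$ is convex and is stable under all multipliers $(b_n)$ with $|b_n|\le1$ and $b_{-n}=\overline{b_n}$, in particular under translations.

By compactness, a map that is real analytic at each point of $\K$ extends holomorphically to some $U_r$, where it is bounded together with its first two derivatives. We choose $\rho>0$ so that this holds on $U:=U_{3\rho}$ for $\Psi$, $(d\Psi)^{-1}$ and $w\mapsto(\omega_n/n)\in\ell^\infty$. When $s\ge s_\gamma$, item 3 allows us to require it also for $w\mapsto(n^{-\gamma}\omega_n)\in\ell^\infty$. We shall decrease $\rho$ finitely many times. Implicit constants may depend on $s,\gamma,w^0$. We write
$$\|w\|_+=\|w\|_{s+\gamma/2},\qquad U^+=U\cap H^{s+\gamma/2}.$$

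For $\gamma<2$ there is a measure $d\kappa=c_\gamma|h|^{-1-\gamma}dh$ on $\R$ such that $|n|^\gamma=\int(1-\cos nh)\,d\kappa$. Hence
\begin{equation}\label{levy}
\Lambda f=-{\rm p.v.}\int f^h\,d\kappa(h),\qquad\int\|f^h\|_\sigma^2\,d\kappa(h)=2\|f\|_{\sigma+\gamma/2}^2\quad\text{if }[f]=0.
\end{equation}

\begin{lemma}\label{ito}
Let $G$ be a holomorphic map from $U$ to a Banach space, with bounded second derivative. There is a holomorphic map $\RR G$ on $U^+$ such that $\|\RR G(w)\|\lesssim\|w\|_+^2$ and, for smooth real $w\in U$,
$$\RR G(w)=\begin{cases}dG(w)\Lambda w&\text{if $G$ is translation invariant,}\\ d\Psi(w)\Lambda w-\Lambda\Psi(w)&\text{if }G=\Psi.\end{cases}$$
\end{lemma}
\begin{proof}
For $\gamma=2$, take $\RR G(w)=d^2G(w)(w_x,w_x)$ and differentiate $h\mapsto G(\tau_hw)$ twice. For $\gamma<2$, take
\begin{align*}
\RR G(w)&=\int\big(G(\tau_hw)-G(w)-dG(w)w^h\big)\,d\kappa(h)\\
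&=\int\!\!\int_0^1(1-\theta)\,d^2G(w+\theta w^h)(w^h,w^h)\,d\theta\,d\kappa(h).
\end{align*}
The segment from $w$ to $\tau_hw$ lies in $U$, so all the assertions follow from \eqref{levy}.
\end{proof}

Set $R=(d\Psi)^{-1}\RR\Psi$, so that $d\Phi(\Psi(w))\Lambda\Psi(w)=\Lambda w-R(w)$. By the chain rule, a smooth solution of \eqref{eq} satisfies, as long as $w\in U$,
\begin{equation}\label{weq}
\dot w_n=\big(i(n^3-mn+\omega_n(w))-\nu|n|^\gamma\big)w_n+\nu R_n(w),\qquad\|R(w)\|_s\lesssim\|w\|_+^2.
\end{equation}
Our resolution space is therefore the energy space $X_T=C([0,T];H^s)\cap L^2(0,T;H^{s+\gamma/2})$, with
$$\|w\|_{X_T}=\|w\|_{L^\infty_TH^s}+\|w\|_{Y_T},\qquad\|w\|_{Y_T}=\nu^{1/2}\|w\|_{L^2_TH^{s+\gamma/2}}.$$

\begin{lemma}\label{cauchy}
Let $G:U^+\to E$ be holomorphic, with $\|G(w)\|_E\lesssim\|w\|_++\|w\|_+^2$. Let $\eta<\rho$ and $T\le\eta^2$. If $w,\tilde w\in X_T$ take values in $U_{2\rho}$ and have $Y_T$ norms at most $\eta$, then
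$$\|G(w)-G(\tilde w)\|_{L^1_TE}\le C_\nu\,\eta\,\|w-\tilde w\|_{X_T}.$$
\end{lemma}
\begin{proof}
At all points within distance $\eta$ of the segment $[w,\tilde w]$ in the complexification of $X_T$, we have $\|G\|_{L^1_TE}\le C_\nu(T^{1/2}\eta+\eta^2)$. Cauchy's estimate gives the result.
\end{proof}

\section{Linear and a priori estimates}
Suppose that $\dot r_n=(i\varphi_n(t)-\nu|n|^\gamma)r_n+f_n+g_n$ for $n\ne0$, with $\varphi_n$ real. Duhamel's formula and Young's inequality for each mode, followed by Minkowski's inequality, give
\begin{equation}\label{lin}
\|r\|_{X_T}\le C\big(\|r(0)\|_s+\|f\|_{L^1_TH^s}+\nu^{-1/2}\|g\|_{L^2_TH^{s-\gamma/2}}\big)
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{smooth}
Let $\nu>0$. Each smooth datum has a unique global smooth solution. If $u$ is a smooth solution for $t>0$ and $\|u(t)\|_{-1}\le M$ on $(0,t_0]$, then $\sup_{t\ge t_0}\|u(t)\|_k$ is bounded for each $k\in\N$ in terms of $k$, $M$ and a lower bound for $\nu t_0$.
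\end{lemma}
\begin{proof}
Local existence and uniqueness follow from the classical energy method. By Galilean invariance we may assume $[u]=0$. We have $\frac d{dt}\|u\|_0^2=-2\nu\|u\|_{\gamma/2}^2$. By interpolation, this is at most $-2\nu M^{-\gamma}\|u\|_0^{2+\gamma}$ on $(0,t_0]$. Thus $\|u(t)\|_0\le M(\gamma\nu t_0/2)^{-1/\gamma}$ for $t\ge t_0/2$.

For $k\ge1$, KdV has a conserved quantity $E_k=\|u\|_k^2+\int P_k(u,\dots,\partial_x^{k-1}u)$, in which each monomial has some degree $d\ge3$ and carries $2k+4-2d$ derivatives. Apply $\Lambda$ to one factor of such a monomial. Estimate this factor and one other in $L^2$, and the remaining ones in $L^\infty$. Since $k-1+\gamma\le k+\gamma/2$, interpolation between $L^2$ and $H^{k+\gamma/2}$ gives the bound $C(\|u\|_0)\|u\|_{k+\gamma/2}^p$ with
$$p=\frac{2k+\gamma+3-3d/2}{k+\gamma/2}<2.$$
In the same way, $\mathcal E=E_k+C$ is comparable to $1+\|u\|_k^2$ for a suitable $C$. Using $\|u\|_{k+\gamma/2}^2\ge\|u\|_k^{2+\gamma/k}\|u\|_0^{-\gamma/k}$, we obtain $\dot{\mathcal E}\le\nu(C-c\,\mathcal E^{1+\gamma/2k})$, with constants that depend only on $k$, $\gamma$ and a bound for $\|u\|_0$. This inequality gives both global existence and the stated bound.
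\end{proof}

Given an $H^s$-solution, we define
$$z_n(t)=w_n(0)\exp\Big(-\nu|n|^\gamma t+i\int_0^t\big(n^3-mn+\omega_n(w(t'))\big)dt'\Big)$$
and
$$\beta(T)=2\|z\|_{Y_T}^2=\sum_{n\ne0}|n|^{2s}|w_n(0)|^2(1-e^{-2\nu|n|^\gamma T}).$$
Note that $\beta$ is a continuous function of $(\nu T,w(0))\in[0,\infty)\times H^s_0$ which vanishes for $\nu T=0$.

\begin{lemma}\label{apriori}
There are $\beta_0,C>0$, independent of $\nu$, $T$ and $m$, with the following property. If an $H^s$-solution satisfies $\|w(0)-w^0\|_s<\rho$ and $\beta(T)<\beta_0$, then $w(t)\in U_{2\rho}$ on $[0,T]$ and
$$\|w-z\|_{X_T}+\|w\|_{Y_T}^2\le C\beta(T).$$
\end{lemma}
\begin{proof}
Suppose first that $u$ is smooth up to $t=0$. The function $x(t)=\|w-z\|_{X_t}$ is continuous, $x(0)=0$, and $z(t)\in U_\rho$. As long as $x(t)<\rho$, \eqref{weq} and \eqref{lin} give $x(t)\lesssim\|w\|_{Y_t}^2\lesssim\beta(T)+x(t)^2$. A continuity argument concludes if $\beta_0$ is small. In general, apply this on $[t_0,T]$ and let $t_0\to0$, using Fatou's lemma.
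\end{proof}

\section{Estimates on the actions}\label{actions}
In this section $0<\gamma<1$ and $s=-1$. We set $a_n=(|w_n|+|w_{-n}|)/n$ for $n\ge1$. Then $\|a\|_{\ell^2}\lesssim1$ on $U$, and $\|a\|_{\ell^{\gamma/2,2}}\lesssim\|w\|_+$. A function $G$ of $w$ is also regarded as a function of $u=\Psi(w)$. We write $\langle\nabla G,v\rangle$ for its derivative with respect to $u$ in the direction $v$, and $\kdv G$ for its derivative along the KdV flow. The following estimate is the key to uniqueness.

\begin{proposition}\label{key}
If $\rho$ is small enough, there are translation invariant holomorphic functions $F_n$ on $U$ and holomorphic functions $A_n$ on $U^+$ such that
\begin{equation}\label{dec}
\langle\nabla I_n,\Lambda u\rangle=2n^\gamma I_n+n^\gamma\kdv F_n+A_n
\end{equation}
for all smooth real $w\in U$ and $n\ge1$, and
\begin{equation}\label{FA}
|F_n|\lesssim a_n\sum_{k\ne n}\frac{a_k}{(n-k)^2},\qquad|A_n|\lesssim a_n\big(n^\gamma+\|w\|_+^2\big).
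\end{equation}
\end{proposition}

We set $J_n=\langle\nabla I_n,u\rangle$ and $A_n=\langle\nabla I_n,(\Lambda-n^\gamma)u\rangle$. We have to estimate $A_n$ and to solve $\kdv F_n=J_n-2I_n$.

\subsection{Spectral preliminaries}
Let $u$ be smooth and real, and let $q=-u/6$, so that KdV reads $q_t=-q'''+6qq'$. Let $M(x,\lambda)$ be the monodromy matrix over $[x,x+2\pi]$ of $-\psi''+q\psi=\lambda\psi$, acting on $(\psi,\psi')$, and let $\Delta=\tr M$. Using the canonical branch of the square root, set
$$P_\lambda=\frac{M-\Delta/2}{\sqrt{\Delta^2-4}},\qquad g_\lambda=(P_\lambda)_{12}.$$
Let $\partial_k$ be the generator of the rotation $w_{\pm k}\mapsto e^{\pm i\theta}w_{\pm k}$. It is the Hamiltonian vector field of a fixed multiple of $I_k$. If $\Gamma_n$ is a contour around the $n$th spectral gap, the gradient formula for the actions \cite[Chapter III]{KP} gives
\begin{equation}\label{grad}
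\frac{\delta I_n}{\delta q}=c_1\oint_{\Gamma_n}g_\lambda\,d\lambda,\qquad\partial_kq=c_2\oint_{\Gamma_k}g_\mu'\,d\mu,
\end{equation}
with absolute constants $c_1,c_2$. If $w_n=0$, the $n$th gap reduces to a double zero of $\Delta^2-4$, at which $M=\pm{\rm Id}$. In that case $g_\lambda$ is holomorphic inside $\Gamma_n$.

To extend these objects to $U$, we write $q=W'+W^2-[W^2]$ with $[W]=0$. By \cite{KT1}, $W\mapsto q$ is a real analytic diffeomorphism from $H^0_0$ onto $H^{-1}_0$. After decreasing $\rho$, the map $w\mapsto W\in L^2$ is holomorphic, bounded and Lipschitz on $U$. It commutes with translations, so \eqref{levy} yields
\begin{equation}\label{Wplus}
\|W\|_{\gamma/2}\lesssim\|w\|_+.
\end{equation}
Put $\lambda=\zeta^2-[W^2]$; note that $-[W^2]$ is the bottom of the spectrum when $W$ is real. In the unknowns $(\psi,(\psi'-W\psi)/\zeta)$, Hill's equation becomes the first order system with matrix $\left(\begin{smallmatrix}W&\zeta\\-\zeta&-W\end{smallmatrix}\right)$. In this basis $P_\lambda$ has the form $\left(\begin{smallmatrix}p_3&p_1\\p_2&-p_3\end{smallmatrix}\right)$, where
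$$p_1'=2Wp_1-2\zeta p_3,\qquad p_2'=-2Wp_2-2\zeta p_3,\qquad p_3'=\zeta(p_1+p_2).$$
Consequently
\begin{equation}\label{zs}
g_\lambda=p_1/\zeta,\qquad g_\lambda'-2Wg_\lambda=-2p_3,\qquad p_3''+4\zeta^2p_3=2\zeta W(p_1-p_2).
\end{equation}

The monodromy matrix of this system is entire in $(\zeta,W)$. By Gronwall's lemma it is bounded, and hence Lipschitz in $W$, uniformly for $|{\rm Im}\,\zeta|\le1$ and $W$ in a bounded set of complex $L^2$. Fix a point of $\K$. For the corresponding $W\in L^2$, the classical asymptotics for such systems say that $\Delta-2\cos2\pi\zeta\to0$ as ${\rm Re}\,\zeta\to\infty$ in this strip, and that the $n$th gap lies at $\zeta=n/2+o(1)$.

We therefore take for $\Gamma_n$ the circle $|\zeta-n/2|=1/8$ when $n$ is large. For the other $n$ we take contours in $\{{\rm Re}\,\zeta>0,\ |{\rm Im}\,\zeta|\le1\}$ that avoid $\frac12\Z$, in such a way that all the contours are exterior to one another. Then $|\Delta^2-4|$ is bounded below on $\bigcup_n\Gamma_n$. This lower bound persists on a small complex ball around our point, and for real $w$ in the ball the contours still enclose the same gaps. On this ball the $p_j$ are thus holomorphic in $w$, and uniformly in $n$ and $\zeta\in\Gamma_n$,
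\begin{equation}\label{gb}
\|p_j\|_{L^\infty}\lesssim1,\qquad\|g_\lambda\|_{L^\infty}\lesssim n^{-1},\qquad\|g_\lambda'\|_{L^2}\lesssim1,\qquad\oint_{\Gamma_n}|d\lambda|\lesssim n.
\end{equation}
The contour integrals below do not depend on the choice of contours when $w$ is real and smooth. Their local holomorphic extensions therefore agree, and by compactness they are defined on $U$ or $U^+$, with uniform bounds, once $\rho$ has been decreased.

\subsection{The term $A_n$}
Let $Q=2W\Lambda W-\Lambda(W^2)=\int(W^h)^2d\kappa(h)$. By \eqref{Wplus}, $\|Q\|_{L^1}\lesssim\|w\|_+^2$. We have
$$(\Lambda-n^\gamma)q=(\partial_x+2W)(\Lambda-n^\gamma)W-Q+n^\gamma(W^2+[W^2]).$$
Let $\sigma(D)$ be the multiplier with symbol $\sigma(j)=(|j|^\gamma-n^\gamma)/(4\zeta^2-j^2)$. For $\zeta\in\Gamma_n$ we have
$$\big||j|^\gamma-n^\gamma\big|\le n^{\gamma-1}\big||j|-n\big|,\qquad|4\zeta^2-j^2|\gtrsim n\big(1+\big||j|-n\big|\big),$$
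so that $|\sigma(j)|\lesssim n^{\gamma-2}$. Integrating by parts and using \eqref{zs}, we find
$$\int g_\lambda(\Lambda-n^\gamma)q=4\zeta\int W(p_1-p_2)\,\sigma(D)W+\int g_\lambda\big(n^\gamma(W^2+[W^2])-Q\big).$$
The right-hand side is holomorphic in $w$, and by \eqref{gb} it is $O(n^{-1}(n^\gamma+\|w\|_+^2))$. By \eqref{grad}, $A_n$ extends holomorphically to $U^+$ with $|A_n|\lesssim n^\gamma+\|w\|_+^2$.

Next, $A_n$ vanishes at the smooth real points where $w_n=0$. By density and analytic continuation, it vanishes on the slice $w_n=w_{-n}=0$. Changing the modes $\pm n$ by $O(\rho)$ in $H^{-1}$ changes $\|w\|_+$ by $O(n^{\gamma/2})$. After a further decrease of $\rho$, Cauchy's estimate thus bounds the derivative of $A_n$ in these directions by $C(n^\gamma+\|w\|_+^2)$. The segment from $w$ to its projection on the slice lies in $U$ and has length at most $a_n$. Integrating along it proves the second bound in \eqref{FA}.

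\subsection{The term $F_n$}
For $\lambda\ne\mu$, write $g=g_\lambda$ and $h=g_\mu$, and set
$$b(\lambda,\mu)=\int\Big(\frac32g'h'+(2q-\lambda-\mu)gh\Big)dx.$$
We shall see that $b=\int\tr(P_\lambda P_\mu)$. This trace is familiar from the formula for the second derivatives of the logarithm of the KdV tau function \cite{BDY}.

\begin{lemma}\label{alg}
For smooth $q$, the derivative of $\int qg_\lambda$ in the direction $g_\mu'$ equals $\dfrac{\kdv b(\lambda,\mu)}{12(\lambda-\mu)^2}$.
\end{lemma}
\begin{proof}
For a periodic function $B$, set
$$\L_\lambda B=-\tfrac12B'''+2(q-\lambda)B'+q'B,\qquad V_\lambda[B]=\begin{pmatrix}-B'/2&B\\(q-\lambda)B-B''/2&B'/2\end{pmatrix}.$$
With $\mathcal U=\left(\begin{smallmatrix}0&1\\q-\lambda&0\end{smallmatrix}\right)$ one has $V_\lambda[B]'-[\mathcal U,V_\lambda[B]]=\left(\begin{smallmatrix}0&0\\ \L_\lambda B&0\end{smallmatrix}\right)$. This zero curvature identity shows that the derivative of $P_\lambda$ in the direction $\L_\lambda B$ is $[V_\lambda[B],P_\lambda]$. In particular, that of $g$ is $Bg'-B'g$. Moreover $P_\lambda'=[\mathcal U,P_\lambda]$, so that $P_\lambda=V_\lambda[g]$ and $\L_\lambda g=0$. It follows that $b=\int\tr(P_\lambda P_\mu)$.

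Let $Z=\int q(g'h-gh')$. We have $\L_\lambda h=2(\mu-\lambda)h'$, and $\L_\lambda$ is antisymmetric, so $\int gh'=0$. Then $\int h\L_\lambda g=0$ gives $\int g''h'=-2Z$. Taking $B=h/(2(\mu-\lambda))$, we see that the derivative of $\int qg$ in the direction $h'$ is $-Z/(2(\lambda-\mu))$.

The KdV vector field is $\L_\lambda(2q+4\lambda)$, and
$$V_\lambda[2q+4\lambda]-V_\mu[2q+4\mu]=(\lambda-\mu)\begin{pmatrix}0&4\\2q-4\lambda-4\mu&0\end{pmatrix}.$$
With $\mathcal C=[P_\lambda,P_\mu]$, we deduce that
$$\kdv b=(\lambda-\mu)\int\big(4\,\mathcal C_{21}+(2q-4\lambda-4\mu)\,\mathcal C_{12}\big).$$
Here $\mathcal C_{12}=gh'-g'h$ and $\mathcal C_{21}=g'((q-\mu)h-\frac12h'')-h'((q-\lambda)g-\frac12g'')$. Thus $\int\mathcal C_{12}=0$, $\int q\,\mathcal C_{12}=-Z$ and $\int\mathcal C_{21}=Z+\int g''h'=-Z$. Hence $\kdv b=-6(\lambda-\mu)Z$, which proves the lemma.
\end{proof}

For $k\ne n$, define the translation invariant function
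$$K_{nk}=\frac{c_1c_2}{12}\oint_{\Gamma_n}\oint_{\Gamma_k}\frac{b(\lambda,\mu)}{(\lambda-\mu)^2}\,d\mu\,d\lambda.$$
By \eqref{grad} and Lemma \ref{alg}, at smooth real points
\begin{equation}\label{closed}
\partial_kJ_n=\kdv K_{nk}.
\end{equation}
On the contours we have $|\lambda-\mu|\gtrsim|n-k|(n+k)$. We also have $|b|\lesssim(n^2+k^2)/(nk)$ by \eqref{gb}, where $\int qgh$ is read as the pairing of $H^{-1}$ with $H^1$. So $K_{nk}$ is holomorphic on $U$ and $|K_{nk}|\lesssim(n-k)^{-2}$.

By Cauchy's theorem, $K_{nk}$ vanishes at the smooth real points where $w_n=0$ or $w_k=0$. We argue as for $A_n$, now with the mixed second derivative in the modes $\pm n$ and $\pm k$, and obtain
\begin{equation}\label{Kb}
|K_{nk}|\lesssim a_na_k(n-k)^{-2}.
\end{equation}

Fix $n$. Let $\theta_k$, $k\ne n$, be independent and uniformly distributed on $[0,2\pi]$, and let $\theta_n=0$. We write $e^{i\theta}w$ for the function with coefficients $e^{\pm i\theta_k}w_{\pm k}$, and we define
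$$F_n(w)=-\mathbb E\int_0^1\sum_{k\ne n}\theta_kK_{nk}(e^{ir\theta}w)\,dr.$$
By \eqref{Kb}, $F_n$ is holomorphic on $U$ and satisfies \eqref{FA}. It is translation invariant.

Let $w$ be smooth and real. The rotations commute with the KdV flow, and $\sum_k|\partial_kJ_n|$ converges uniformly over the rotations of $w$. We may therefore integrate \eqref{closed} along the flow, sum in $k$, and differentiate in time. This gives
$$\kdv F_n(w)=-\mathbb E\int_0^1\frac d{dr}J_n(e^{ir\theta}w)\,dr=J_n(w)-\mathbb EJ_n(e^{i\theta}w).$$

The last term does not depend on $\arg w_k$ for $k\ne n$. Being translation invariant, it does not depend on $\arg w_n$ either. It thus suffices to show that the average of $J_n$ over $\arg w_n$ is $2I_n$. For a fixed constant $c$ we have $J_n=c\,\varpi(u,\partial_nu)$ and $2I_n=c\,\varpi(w,\partial_nw)$. By Stokes' theorem, the integrals of these two quantities over the circle described by $w_n$ are the same multiple of the symplectic areas of the disc that it bounds, computed in the variables $u$ and $w$ respectively. These areas are equal because $\Psi$ is symplectic. Hence $\kdv F_n=J_n-2I_n$, and Proposition \ref{key} is proved.\hfill$\square$

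\subsection{The frequencies}
\begin{lemma}\label{hess}
Let $1<p<2$. If $I,\tilde I$ belong to a compact convex subset of $\ell_+^{-1,1}$, then $\sup_n|\omega_n(I)-\omega_n(\tilde I)|\le C\|I-\tilde I\|_{\ell^p}$, where $C$ depends only on $p$ and on this subset.
\end{lemma}
\begin{proof}
Let $H_{nk}=\partial\omega_n/\partial I_k$ and $r=p'/2>1$. On the subset, $d\omega:\ell^{-1,1}\to\ell^{-1,r}$ is uniformly bounded, which means that $\sum_n|H_{nk}k/n|^r\le C$ for all $k$. In particular $|H_{nk}k/n|\le C$, and by symmetry $\sum_k|H_{nk}n/k|^r\le C$ for all $n$. Therefore
$$\sum_k|H_{nk}|^{p'}=\sum_k|H_{nk}n/k|^r\,|H_{nk}k/n|^r\le C.$$
Integrate along the segment from $I$ to $\tilde I$ and use H\"older's inequality.
\end{proof}

\section{Well-posedness}
\subsection{Existence and inviscid limit}
\begin{proposition}\label{comp}
Let $-1\le s\le0$ and $0<\nu_j\to\nu$. Let $u^j$ be $H^s$-solutions with viscosity $\nu_j$ such that $u^j(0)\to u_0$ in $H^s$. If $\nu=0$, then $u^j\to S_0(\cdot)u_0$ in $C([0,T];H^s)$ for all $T$. If $\nu>0$, a subsequence converges in these spaces to an $H^s$-solution with viscosity $\nu$ and datum $u_0$.
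\end{proposition}
\begin{proof}
We use Lemma \ref{apriori} with $w^0=\Phi(u_0-[u_0])$. The data are precompact, so the high frequency tails of $z^j(t)$ are small in $H^s$, uniformly in $j$ and $t$.

Let $\nu=0$. Then $\beta_j(T)\to0$, so $w^j-z^j\to0$ in $C([0,T];H^s)$. The actions of $w^j(t)$ therefore converge to those of $w^0$ in $\ell^{-1,1}$, uniformly on $[0,T]$. Hence $\omega_n(w^j(t))\to\omega_n(w^0)$ uniformly for each $n$, and $z^j_n(t)\to e^{it(n^3-[u_0]n+\omega_n(w^0))}w_n^0$ uniformly. With the bound on the tails, $z^j$ and $w^j$ converge in $C([0,T];H^s)$. We conclude by applying $\Psi$.

Let $\nu>0$. For some $T_0>0$ and all large $j$, Lemma \ref{apriori} applies on $[0,T_0]$, so $u^j$ is bounded in $H^s$ there. By Lemma \ref{smooth}, the equation and Ascoli's theorem, a subsequence converges in $C^\infty((0,\infty)\times\T)$. Moreover
$$\|w^j(t)-w^j(0)\|_s\le C\beta_j(t)+\|z^j(t)-w^j(0)\|_s.$$
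The right-hand side tends to $0$ as $t\to0$, uniformly in $j$, because each $\omega_n$ is bounded on $U$. The convergence thus holds in $C([0,T];H^s)$.
\end{proof}

Smooth approximation of $u_0$ now gives existence. Once uniqueness is known, Proposition \ref{comp} and the continuity of $S_0$ also give the continuity statement of Theorem \ref{wp}.

\subsection{Uniqueness}
It suffices to treat $s=-1$. Constants may now depend on $\nu>0$ and on the two solutions $u,\tilde u$, which have the same datum. Take $w^0=w(0)$, and write $\delta G=G(w)-G(\tilde w)$ for any quantity $G$. Given a small $\eta$, Lemma \ref{apriori} provides $T\le\eta^2$ such that $w$ and $\tilde w$ satisfy the hypotheses of Lemma \ref{cauchy}. By \eqref{weq},
$$\delta\dot w_n=\big(i(n^3-mn+\omega_n(w))-\nu|n|^\gamma\big)\delta w_n+i\,\delta\omega_n\,\tilde w_n+\nu\,\delta R_n.$$
Lemma \ref{cauchy} gives $\|\delta R\|_{L^1_TH^{-1}}\lesssim\eta\|\delta w\|_{X_T}$. We claim that the term $\delta\omega\,\tilde w$ makes a contribution of the same size in \eqref{lin}. Then $\|\delta w\|_{X_T}\le C\eta\|\delta w\|_{X_T}$, so $u=\tilde u$ on $[0,T]$ for small $\eta$. Equality for later times follows from the uniqueness of smooth solutions.

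If $\gamma\ge1$, then $|\delta\omega_n|\lesssim|n|^\gamma\|\delta w\|_{-1}$. Hence $\|\delta\omega\,\tilde w\|_{L^2_TH^{-1-\gamma/2}}\lesssim\eta\|\delta w\|_{X_T}$, as claimed.

Let $\gamma<1$, and define $p\in(1,2)$ by $1/p=1/2+\gamma/8$. By \eqref{FA}, $F=(F_n)$ is bounded and holomorphic from $U$ to $\ell^1$. We decrease $\rho$ beforehand so that its first two derivatives are bounded too. By Lemma \ref{ito}, $D_n=\langle\nabla F_n,\Lambda(u-m)\rangle$ is the $n$th component of the holomorphic map $D=\RR F-dF(w)R(w)$. We have
\begin{equation}\label{three}
\|D\|_{\ell^1}+\|F\|_{\ell^{\gamma,1}}\lesssim\|w\|_+^2,\qquad\|A\|_{\ell^{-3\gamma/4,p}}\lesssim\|w\|_++\|w\|_+^2.
\end{equation}
Indeed, the bound on $F$ follows from \eqref{FA}, Young's inequality and $n^{\gamma/2}\lesssim k^{\gamma/2}|n-k|^{\gamma/2}$ for $k\ne n$. The bound on $A$ follows from \eqref{FA} and H\"older's inequality, since $(n^{-\gamma/4})\in\ell^{8/\gamma}$.

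Along a solution, for $t>0$, translation invariance gives $\dot F_n=\kdv F_n-\nu D_n$. So \eqref{dec} yields
$$\Big(\frac d{dt}+2\nu n^\gamma\Big)(I_n+\nu n^\gamma F_n)=2\nu^2n^{2\gamma}F_n-\nu^2n^\gamma D_n-\nu A_n.$$
The right-hand side is integrable up to $t=0$ and the data agree. Therefore
$$\delta I_n(t)=-\nu n^\gamma\delta F_n(t)+\int_0^te^{-2\nu n^\gamma(t-t')}\big(2\nu^2n^{2\gamma}\delta F_n-\nu^2n^\gamma\delta D_n-\nu\,\delta A_n\big)(t')\,dt'.$$
We estimate the terms with $F$ and $D$ in $L^1_T\ell^1$, using $\int_0^\infty2\nu n^\gamma e^{-2\nu n^\gamma t}dt=1$. For the term with $A$ we use $n^{3\gamma/4}e^{-2\nu n^\gamma t}\lesssim t^{-3/4}$. By \eqref{three} and Lemma \ref{cauchy},
$$\|\delta I\|_{L^1_T\ell^p}\lesssim\|\delta F\|_{L^1_T\ell^{\gamma,1}}+\|\delta D\|_{L^1_T\ell^1}+\|\delta A\|_{L^1_T\ell^{-3\gamma/4,p}}\lesssim\eta\|\delta w\|_{X_T}.$$
For $t\le1$, the actions of both solutions stay in a fixed compact convex subset of $\ell_+^{-1,1}$. Lemma \ref{hess} then gives
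$$\|\delta\omega\,\tilde w\|_{L^1_TH^{-1}}\lesssim\|\delta\omega\|_{L^1_T\ell^\infty}\lesssim\eta\|\delta w\|_{X_T}.$$
This proves the claim and completes the proof of Theorem \ref{wp}.\hfill$\square$

\subsection{Analyticity}
Let $s_\gamma\le s\le0$, and fix a datum $m^0+\Psi(w^0)$. Let $E(t)$ be the multiplier with symbol $\exp\big(it(n^3-m^0n+\omega_n(w^0))-\nu|n|^\gamma t\big)$, and let $z^0=E(\cdot)w^0$. For a datum $m+\Psi(w^1)$, with $m=m^0$ if $\gamma<1$, equation \eqref{weq} reads $w=\mathcal T(w)$, where
$$\mathcal T(w)=E(t)w^1+\int_0^tE(t-t')\big[i(\omega(w)-\omega(w^0))w-(m-m^0)w_x+\nu R(w)\big]dt'.$$

Given a small $\eta$, choose $T$ so that $\|z^0-w^0\|_{L^\infty_TH^s}+\|z^0\|_{Y_T}\le\eta$. Consider the complex domain
$$\|w-z^0\|_{X_T}<2\eta,\qquad\|w^1-w^0\|_s+|m-m^0|<\eta^2.$$
There we have $|\omega_n(w)-\omega_n(w^0)|\lesssim\eta|n|^\gamma$, since $s\ge s_\gamma$. We also have $\|w_x\|_{s-\gamma/2}\le\|w\|_+$ if $\gamma\ge1$. By \eqref{lin}, $\mathcal T$ is holomorphic on this domain and $\|\mathcal T(w)-z^0\|_{X_T}\le C\eta^2$. By Cauchy's estimate, $\mathcal T$ is a contraction of the closed ball of radius $\eta$ centered at $z^0$. Its fixed point depends holomorphically on $(m,w^1)$.

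For real data, the solution given by Theorem \ref{wp} is this fixed point. Indeed, $\|w-z^0\|_{X_t}$ is finite by Lemma \ref{apriori} and continuous in $t$, and it is at most $C\eta^2$ as long as it is at most $\eta$. Composition with $\Phi$ and $\Psi$ preserves analyticity, so the solution-map is analytic on $[0,T]$ near the given datum. Finally, a trajectory is compact in $H^s$ on any bounded time interval, so such an interval is covered in finitely many steps. This proves the first part of Theorem \ref{an}.

\section{Ill-posedness}
\subsection{Failure of uniform continuity}
Let $\gamma<1$ and $-1\le s<s_\gamma$. We use phase decoherence, as is done for KdV in \cite{CCT}. If $v$ solves \eqref{eq} with viscosity $\nu_N=\nu N^{\gamma-3}$, then $u=N^2v(N^3t,Nx)$ solves it with viscosity $\nu$. For mean-zero functions, this rescaling multiplies the $H^s$ norm by $N^{2+s}$.

Fix $r>0$ and $0<\eta<1$, let $\eps=rN^{-2-s}$, and take $v(0)=\Psi(2\eps\cos x)$. We apply Lemma \ref{apriori} in $H^{-1}$ with $w^0=0$, noting that $\beta\le2\eps^2$. For all $t\ge0$ it gives
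$$v_1(t)=\eps e^{-\nu_Nt+it+i\Theta(t)}+O(\eps^2),\qquad\dot\Theta=\omega_1(w)=c\,\eps^2e^{-2\nu_Nt}+O(\eps^3),$$
where $\Theta(0)=0$, and $c\ne0$ by Proposition \ref{birk}. Define $\tilde v,\tilde u,\tilde\Theta$ in the same way, with $(1+\eta)\eps$ in place of $\eps$. At time $1/\nu_N$ and for large $N$,
$$|\tilde\Theta-\Theta|\gtrsim\eta\eps^2/\nu_N=\eta r^2\nu^{-1}N^{-1-\gamma-2s}\to\infty.$$
So $|\tilde\Theta-\Theta|=\pi$ at some time in $[0,1/\nu_N]$, and then $|\tilde v_1-v_1|\ge\eps/2$. Hence $\|\tilde u-u\|_s\ge r/2$ at some time not exceeding $\nu^{-1}N^{-\gamma}$. The data have size $O(r)$ and are at distance $O(\eta r)$ in $H^s$. Since $r$ and $\eta$ are arbitrary, Theorem \ref{an} is proved.\hfill$\square$

\subsection{The high to low frequency cascade}
Let $\nu_*=\nu$ if $\gamma=2$, and $\nu_*=0$ otherwise. Let $v,f$ be smooth and real, with $[f]=0$. Choose a smooth $\alpha>0$ such that $(\alpha^2)'=3f'-2\nu_*f$; this is possible because we may add a large constant to $\alpha^2$. Let $u^N$ be the solution with datum $v+\partial_x(2\alpha\sin Nx)$. We set
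$$\tau=N^2t,\qquad\phi=Nx+N^3t,\qquad a(\tau,x)=e^{-\nu N^{\gamma-2}\tau}\alpha(x+3\tau).$$

\begin{lemma}\label{wkb}
For every $M>0$, as $N\to\infty$,
$$\sup_{0\le\tau\le M}\big\|u^N-2Na\cos\phi-\big(v+f-e^{-2\nu_*\tau}f(\cdot+3\tau)\big)\big\|_{-1}\to0.$$
\end{lemma}
\begin{proof}
Let $\bar u=2Na\cos\phi+\frac13a^2\cos2\phi$. For smooth $G(\tau,x)$ and $j=1,2$ we have, in $L^2$,
\begin{align*}
(\partial_t+\partial_x^3)(Ge^{ij\phi})&=\big(iN^3(j-j^3)G+N^2(G_\tau-3j^2G_x)\big)e^{ij\phi}+O(N),\\
\Lambda(Ge^{ij\phi})&=(jN)^\gamma Ge^{ij\phi}+O(N^{\gamma-1}).
\end{align*}
The second line follows from $||N+k|^\gamma-N^\gamma|\lesssim N^{\gamma-1}k^2$ for $k\in\Z$.

Insert $\bar u$ in \eqref{eq}. Since $a_\tau-3a_x+\nu N^{\gamma-2}a=0$, the linear terms give $2N^3a^2\sin2\phi+O(N^2)$. The nonlinear term gives $-2N^3a^2\sin2\phi+O(N^2)$. The residual is thus $O(N^2)$ in $L^2$. Since $\|\bar u_x\|_{L^\infty}\lesssim N^2$, the difference $e=u^N-\bar u$ satisfies
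$$\frac d{dt}\|e\|_0^2\lesssim N^2(\|e\|_0^2+\|e\|_0),\qquad\|e(0)\|_0\lesssim1.$$
Hence $B=u^N-2Na\cos\phi$ is bounded in $L^2$ for $\tau\le M$.

It follows that $\frac12(u^N)^2=N^2a^2(1+\cos2\phi)+O(N)$ in $L^1$. For each fixed $k$, the equation then gives $\partial_\tau u^N_k=-ik(a^2)_k+O(N^{-1})$. So the Fourier coefficients of $B$ converge, uniformly in $\tau\le M$, to those of
$$v-\int_0^\tau e^{-2\nu_*\tau'}(\alpha^2)'(\cdot+3\tau')\,d\tau'=v+f-e^{-2\nu_*\tau}f(\cdot+3\tau).$$
Together with the $L^2$ bound, this gives convergence in $H^{-1}$.
\end{proof}

Let $s<-1$. The wave $2Na\cos\phi$ tends to $0$ in $H^s$, and $u^N(0)\to v$ in $H^s$. Take $v$ close to $u_0$, $f=L\cos x$ and $\tau=\pi/3$. Then $\liminf_N|u^N_1(\tau/N^2)|\ge L/2-|v_1|$. As $L$ is arbitrary, the first part of Theorem \ref{ip} follows.

\subsection{Non-uniqueness}
Let $\gamma=2$, $s<-1$ and $S=S_\nu$. Given smooth $v,y$ with the same mean and $\eta>0$, there are a smooth $y'$ with that mean and a time $0<t'\le\eta$ such that
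\begin{equation}\label{steer}
\|y'-v\|_s\le\eta,\qquad\|S(t')y'-y\|_{-1}\le\eta,\qquad\sup_{t\le t'}\|S(t)y'-y\|_s\le\|y-v\|_s+\eta.
\end{equation}
Indeed, apply Lemma \ref{wkb} with $f=y-v$, $y'=u^N(0)$ and $t'=M/N^2$. At $\tau=M$, both the oscillating wave and $e^{-2\nu\tau}f(\cdot+3\tau)$ are $O(e^{-\nu M})$ in $H^{-1}$, uniformly in $N$. It suffices to choose $M$ large and then $N$ large.

Let $u_0,y,\eps$ be as in Theorem \ref{ip}. Choose smooth $v^j\to u_0$ in $H^s$, all with mean $[u_0]$. Set $y^0=y$ and $t_0=\eps$. Given $y^j$ and $t_j$, Theorem \ref{wp} provides $0<\eta_j\le\min(2^{-j},t_j/2)$ such that
$$\|S(t-t')\tilde y-S(t)y^j\|_{-1}\le2^{-j-1}\eps$$
whenever $\|\tilde y-y^j\|_{-1}\le\eta_j$, $0\le t'\le\eta_j$ and $t'\le t\le1/\eps$. Let $(y^{j+1},t_{j+1})$ be given by \eqref{steer} for $(v,y,\eta)=(v^j,y^j,\eta_j)$. Then $t_j\downarrow0$ and $y^j\to u_0$ in $H^s$.

The solutions $u^j=S(\cdot)y^j$ satisfy $\|u^{j+1}-u^j\|_{-1}\le2^{-j-1}\eps$ on $[t_{j+1},1/\eps]$. They therefore converge in $H^{-1}$, locally uniformly on $(0,1/\eps]$, to a function $u$ with
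$$\|u(t)-u^j(t)\|_{-1}\le2^{-j}\eps\qquad\text{for }t_{j+1}\le t\le1/\eps.$$
By continuity of the flow, $u(t)=S(t-t')u(t')$ for $0<t'\le t\le1/\eps$. So $u$ extends to a smooth solution on $(0,\infty)\times\T$. The case $j=0$ of the last bound is the required approximation of $S(t)y$.

For $t\in[t_{j+1},t_j]$ and $j\ge1$, the last inequality in \eqref{steer} gives
$$\|u(t)-y^{j-1}\|_s\le2^{-j}\eps+\|y^{j-1}-v^{j-1}\|_s+\eta_{j-1}.$$
The right-hand side tends to $0$ as $j\to\infty$. Hence $u(t)\to u_0$ in $H^s$ as $t\to0$, and $u$ is an $H^s$-solution with datum $u_0$.

Finally, take any finite number of distinct functions $y$. For $\eps$ small enough, the corresponding solutions differ at time $\eps$. There are thus infinitely many solutions, and Theorem \ref{ip} is proved.\hfill$\square$

\end{document}
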